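\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\Av{\operatorname{Av}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\FF{\mathbb F_2}
\newcommand\LL{\mathbb L}
\newcommand\KK{\mathbb K}
\newcommand\lan{\mathcal L}
\newcommand\perms{\mathcal P}
\newcommand\T{\mathcal T}
\newcommand\B{\mathcal B}
\newcommand\OO{\mathcal O}
\newcommand\Sol{\mathcal S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Permutations avoiding 4231 and 4321 are not D-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generating function $F(x)$ of the permutations avoiding $4231$ and $4321$ is not D-finite, as predicted by Albert, Homberger, Pantone, Shar and Vatter. Encoding each permutation by a canonical word of machine moves, we show that
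\[
F(x)=A(x)+B(x)\sqrt{1-6x+x^2},
\]
where $A$ and $B$ are meromorphic on $\C\setminus[1/4,\infty)$, and that the slit is a natural boundary for at least one of them. We also prove that the generating function of the involutions in the class satisfies no algebraic differential equation. This settles, in a stronger form, a conjecture of Barnabei, Castronuovo and Silimbani.
\end{abstract}
\maketitle

\section{Introduction}

A permutation $\pi$ \emph{contains} a permutation $\tau$ if some subsequence of $\pi$ is in the same relative order as $\tau$, and \emph{avoids} $\tau$ otherwise. For instance, $52341$ contains $4231$ and avoids $4321$. We write $\Av(\tau_1,\dots,\tau_k)$ for the class of permutations, including the empty one, that avoid every $\tau_i$. A power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. It is \emph{differentially algebraic} if it satisfies a nontrivial polynomial differential equation.

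The subject began with Knuth's observation that one stack generates the class $\Av(312)$, which is counted by the Catalan numbers \cite{Knuth}. Noonan and Zeilberger conjectured that finitely many forbidden patterns always give a D-finite generating function \cite{NZ}. Garrabrant and Pak refuted this with a very large set of patterns of length 80 \cite{GP}.

For short patterns, the natural test cases are the classes avoiding two patterns of length four. They have 38 different counting sequences, and by the time of \cite{MP} generating functions were known for all but those of
\[
\Av(4123,4312),\qquad \Av(4123,4231),\qquad \Av(4231,4321).
\]
Albert, Homberger, Pantone, Shar and Vatter \cite{AHPSV} computed long series for these three classes and for $\Av(4123,4231,4312)$. They predicted that none is D-finite, and conjectured that none is even differentially algebraic; see also \cite[Conjecture 5.8]{Vatter}. Zinn-Justin recently proved that $\Av(4123,4312)$ and $\Av(4123,4231,4312)$ are not D-finite, by solving $q$-difference equations for them \cite{ZJ}. We know of no such result for $\Av(4231,4321)$. For the involutions in this class, Barnabei, Castronuovo and Silimbani found a continued fraction, and conjectured that it is not D-finite \cite[Question 8.17]{BCS}.

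In this article we study $\perms=\Av(4231,4321)$, which is the reverse of $\Av(1324,1234)$. Let $F(x)$ count its members by length, and let $G(x)$ count its involutions. Theorem~\ref{thm:main} shows that $F$ is not D-finite, and Theorem~\ref{thm:inv} shows that $G$ is not differentially algebraic. We do not prove the stronger conjecture that $F$ is not differentially algebraic.

We start from the method that Elder, Lee and Rechnitzer used for two stacks in series \cite{ELR}. Among the words of moves that generate a permutation, keep the one that outputs tokens earliest, describe these words by forbidden factors, and translate the machine that reads them into equations. Their machine is a pushdown automaton, so their equations are algebraic. Ours has three counters and gives a $q$-difference equation in two variables, which we are unable to solve.

Most of the work goes into using this equation without solving it. Put $x=p/(1+p)^2$. We show that $F$ is built from one square root and two functions which are meromorphic for $|p|<1$ and are quotients of power series with integer coefficients. By a theorem of P\'olya, such a function is rational or has the unit circle as a natural boundary. If both were rational, then $F$ would be a rational function of $p$ modulo 2. But $F\equiv G$ modulo 2, and $G$ is simple enough for this to be ruled out directly.

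\section{Acknowledgements}

The machine of Section~\ref{sec:words} and Lemma~\ref{lem:bij} come from \cite{AHPSV}; we include a proof for completeness. The rule of outputting as early as possible goes back to Pratt \cite{Pratt}. Lemma~\ref{lem:polya} is a form of the theorems of P\'olya, Carlson and Bertrandias \cite{Polya,Amice}. Parity was used, in a different way, to disprove D-finiteness in \cite{GP}. The involutions of $\perms$ were enumerated through Motzkin paths in \cite{BCS}; we derive the equation that we need for them directly. The last step in the proof of Theorem~\ref{thm:inv} is Painlev\'e's classical argument for continuing a solution of a differential equation.

\section{Choosing canonical words}\label{sec:words}

Tokens $1,2,\dots,n$ arrive in order at a container. The container holds a row of tokens, which must avoid $231$ and $321$ at all times. There are three kinds of move:
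\begin{itemize}
\item $\rho_j$ inserts the next input token in the row, with $j\geq0$ tokens to its right;
\item $\lambda$ sends the next input token directly to the output;
\item $\mu$ sends the leftmost token of the row to the output.
\end{itemize}

\begin{defn}[$\lan$]
The language $\lan$ consists of the legal words of moves that start and end with an empty container and have no factor $\rho_j\mu$.
\end{defn}

For example, $\rho_0\rho_1\lambda\mu\mu\in\lan$ generates $321$.

\begin{lem}\label{lem:bij}
Sending a word to its output is a bijection from $\lan$ to $\perms$.
\end{lem}
\begin{proof}
Suppose the output of a legal word contains $4231$ or $4321$. When the largest token of this pattern is read, the other three are in the container, in their output order. This is impossible, so the output lies in $\perms$.

Now fix $\pi\in\perms$, and at each stage let $y$ be the next entry of $\pi$ to be output. Suppose $y$ is in the container or is the next input token. Then a nonempty run of insertions would have to be followed by $\mu$, so a word of $\lan$ must output $y$ at once. In every other case it must insert the next input token, at the place dictated by $\pi$. So at most one word of $\lan$ generates $\pi$.

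These rules do generate $\pi$. After an insertion $y$ is still in the input, so the next move is not $\mu$. Moreover, the tokens in the container are then smaller than $y$ and follow it in $\pi$, so they avoid $231$ and $321$.
\end{proof}

The move $\rho_j$ is legal exactly when the last $j$ tokens of the row increase and exceed all the others. By induction, a legal row is a sequence of blocks, each having larger tokens than the one before, and each having the pattern $(j+1)12\dots j$ for some $j\ge0$. Call a block \emph{long} if $j\geq1$.

\begin{defn}[State]
An increasing row of $m$ tokens has state $m$. Any other row has state $(a,b,c)$, where the last long block starts at position $a$, has $b$ further tokens, and is followed by $c$ tokens. We read $(0,b,c)$ as the state $b+c$.
\end{defn}

The moves act on states as in Table~\ref{tab:moves}.

\begin{table}[h!]
\[
\begin{array}{|c|c|l|l|}
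\hline
\text{move}&\text{weight}&\text{from }(a,b,c),\ a\geq1&\text{from }m\\
\hline
\lambda&x&(a,b,c)&m\\
\mu&1&(a-1,b,c)&m-1\quad(m\geq1)\\
\rho_0&x&(a,b,c+1)&m+1\\
\rho_j,\ j\geq1&x&(a+b+c-j+1,j,0)\quad(j\leq c)&(m-j+1,j,0)\quad(j\leq m)\\
\hline
\end{array}
\]
\caption{The state reached by each move.\label{tab:moves}}
\end{table}

To remove the forbidden factors, we also allow each composite $\rho_j\mu$ as a single move of weight $-x$. Factors $\rho_j\mu$ cannot overlap, so a word with $h$ of them is now counted $(1-1)^h$ times. Hence $F(x)$ is the total weight of all walks from state $0$ to state $0$.

\section{Deriving a functional equation}\label{sec:equation}

From now on $x=p/(1+p)^2$, so that $\Z[[x]]=\Z[[p]]$. This substitution maps the disc $|p|<1$ conformally onto $\C\setminus[1/4,\infty)$. Let $\LL=\Q((p))$.

\begin{defn}[$\T_k$]
Let $k\geq1$, and give $p^n\alpha^i\beta^j$ the weight $n+k(i+j)$. The ring $\T_k$ consists of the series in $\LL[[\alpha,\beta]]$ having only finitely many monomials below each weight. For $X\in\T_k$, let $\nu_k(X)$ be the least weight of a monomial of $X$.
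\end{defn}

We use the same notation for series in one variable. Note that $\T_k\subset\T_{k+1}$ and $\nu_k(XY)=\nu_k(X)+\nu_k(Y)$. A series in $\T_k$, and each of its derivatives, can be evaluated at elements of $p^k\Q[[p]]$. If $X\in\T_{k+1}$ then $X(p\alpha,p\beta)\in\T_k$.

\begin{defn}[Solution of level $k$]
Put $\Delta=(\alpha-p\beta)(\beta-p\alpha)$. A solution of level $k$ is a quadruple $(\Gamma,\theta,\xi,\eta)$, with $\Gamma(\alpha,\beta),\theta(z)\in\T_k$ and $\xi,\eta\in\LL$, such that
\begin{equation}\label{eq:main}
(1-p)^2\Delta\Gamma+W=\theta(\alpha)(\beta-p\alpha)+\theta(\beta)(\alpha-p\beta)+\xi-\eta\alpha\beta,
\end{equation}
where $W(\alpha,\beta)=p^3(1-\alpha)^2(1-\beta)^2\Gamma(p\alpha,p\beta)$.
\end{defn}

\begin{prop}\label{prop:equation}
There is a solution of level $1$ with $\eta\neq0$ and
\begin{equation}\label{eq:ratio}
\frac{\xi}{\eta}=\frac{F-1-p}{1+p-pF}.
\end{equation}
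\end{prop}
\begin{proof}
Consider walks that start at state $0$. Let $H(u,v,w)$ count those ending at $(a,b,c)$ with $a\geq1$, marked by $u^av^bw^c$. Let $I(w)$ count those ending at $m$, marked by $w^m$. Thus $F=I(0)$. Put $T(u)=H(u,u,u)+I(u)$. Let $f(u,v)$ count walks whose last move is $\rho_j$ or the composite $\rho_j\mu$ with $j\geq1$, marked by $u^av^b$ if this move leads to $(a,b,0)$. These are all power series in $x$ with polynomial coefficients.

Since $\sum_{j=1}^cu^{c-j}v^j=v(u^c-v^c)/(u-v)$, Table~\ref{tab:moves} gives
\begin{equation}\label{eq:f}
f(u,v)=x(u-1)v\,\frac{T(u)-H(u,u,v)-I(v)}{u-v}.
\end{equation}
Let $E(v,w)$ count walks whose last move leads to a triple $(0,b,c)$, marked by $v^bw^c$. Accounting for the moves $\lambda,\rho_0,\mu$ and $\rho_0\mu$, we get
\begin{align}
\Big(1-x-xw-\frac{1-xw}{u}\Big)H(u,v,w)&=f(u,v)-E(v,w),\label{eq:H}\\
\Big(1-xw-\frac1w\Big)I(w)&=1-\frac Fw+E(w,w).\label{eq:I}
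\end{align}
Let $\psi(w)=1/(1-xw)$. The bracket in \eqref{eq:H} vanishes at $u=\psi(\psi(w))$, so $E(v,w)=f(\psi(\psi(w)),v)$. Adding \eqref{eq:H} and \eqref{eq:I} at $u=v=w$ gives
\begin{equation}\label{eq:T}
uf(u,u)=(u-1-xu^2)T(u)-u+F.
\end{equation}

Now put
\[
s=\psi(v),\qquad P=u-1-xus,\qquad Q=s-1-xus=xs(v-u).
\]
As $s-1=xvs$, we can write $f=(u-1)(s-1)g$ with $g\in\Z[u,v][[x]]$. Equations \eqref{eq:f} and \eqref{eq:H} become
\begin{align*}
Qg(u,v)&=x\big(H(u,u,v)+I(v)-T(u)\big),\\
PH(u,u,v)&=us\big(f(u,u)-f(\psi(s),u)\big).
\end{align*}
Eliminate $H$, and use \eqref{eq:T} and the identity $s(u-1-xu^2)-P=(u-1)Q$. The result is
\begin{multline}\label{eq:g}
PQ\,g(u,v)+x^3u^2s^2\psi(u)\psi(s)\,g(\psi(s),u)\\
=x(u-1)T(u)\,Q+xI(v)\,P-xus+xsF.
\end{multline}

The function $U(\alpha)=(1+p)(1-\alpha)/(1-p\alpha)$ satisfies $\psi(U(\alpha))=U(p\alpha)$. Substitute $u=U(\alpha)$ and $v=U(\beta/p)$. This maps $\Z[u,v][[x]]$ into $\T_1$, and gives $s=U(\beta)$ and
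\begin{equation}\label{eq:PQ}
P=-\frac{(1-p)(\alpha-p\beta)}{(1-p\alpha)(1-p\beta)},\qquad
Q=-\frac{(1-p)(\beta-p\alpha)}{(1-p\alpha)(1-p\beta)}.
\end{equation}
Replacing $(u,v)$ by $(\psi(s),u)$ corresponds to replacing $(\alpha,\beta)$ by $(p\beta,p\alpha)$. Write $g=(1-p\alpha)(1-p\beta)\gamma(\alpha,\beta)$ and multiply \eqref{eq:g} by $(1-p\alpha)(1-p\beta)$. For some $\theta_1,\theta_2\in\T_1$ we obtain
\begin{multline*}
(1-p)^2\Delta\gamma(\alpha,\beta)+p^3(1-\alpha)^2(1-\beta)^2\gamma(p\beta,p\alpha)\\
=\theta_1(\alpha)(\beta-p\alpha)+\theta_2(\beta)(\alpha-p\beta)\\
-p(1-\alpha)(1-\beta)+\frac{pF}{1+p}(1-p\alpha)(1-\beta).
\end{multline*}
Average this equation with the one obtained by exchanging $\alpha$ and $\beta$. The linear part of the last line becomes a multiple of $(\beta-p\alpha)+(\alpha-p\beta)$, which we absorb into $\theta$. This gives \eqref{eq:main} with
\[
\Gamma=\frac{\gamma(\alpha,\beta)+\gamma(\beta,\alpha)}2,\qquad
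\xi=\frac{pF}{1+p}-p,\qquad \eta=p-\frac{p^2F}{1+p}.\qedhere
\]
\end{proof}

We record two consequences of \eqref{eq:main}. Let $d(z)=\Gamma(z,pz)$. Setting $(\alpha,\beta)=(z/p,z)$ gives
\begin{equation}\label{eq:theta}
(1-p^2)z\,\theta(z)=p^2(p-z)^2(1-z)^2d(z)-p\xi+\eta z^2.
\end{equation}
Next differentiate \eqref{eq:main} with respect to $\beta$, set $(\alpha,\beta)=(z,pz)$, multiply by $(1-p^2)z$, and use \eqref{eq:theta} to remove $\theta(z)$. This gives
\begin{equation}\label{eq:kernel}
\kappa(z)d(z)=R(z),
\end{equation}
where
\begin{align*}
R(z)&=p\xi-p^2\eta z^2+(1-p^2)z\big((\partial_\beta W)(z,pz)+p\theta(pz)-(1-p^2)z\theta'(pz)\big),\\
\kappa(z)&=p^2(p-z)^2(1-z)^2-(1-p)^2(1-p^2)^2z^2\\
&=(z-p^2)(pz-1)\big(pz^2+(1+p)(1-3p+p^2)z+p^2\big).
\end{align*}
The roots of $\kappa$ are $p^2$, $\sigma$, $1/p$ and $p/\sigma$, where
\begin{gather*}
\sigma=\frac{(1-p)\sqrt D-(1+p)(1-3p+p^2)}{2p}=-p^2+O(p^3),\\
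D=1-2p-5p^2-2p^3+p^4=(1+p)^4(1-6x+x^2).
\end{gather*}

Let $\Sol$ be the $\LL$-vector space of solutions of level 3. For these $R\in\T_2$, so $R(p^2)$ and $R(\sigma)$ are linear functionals on $\Sol$.

\begin{lem}\label{lem:levels}\leavevmode
\begin{enumerate}
\item Every solution, of any level, lies in $\Sol$.
\item An element of $\Sol$ has level $1$ if and only if $R(p^2)=R(\sigma)=0$.
\item The solutions of level $1$ form a space of dimension one.
\end{enumerate}
\end{lem}
\begin{proof}
Take a solution of level $k+1$, so that $W,R\in\T_k$. Suppose $\kappa$ divides $R$ in $\T_k$. Then $d\in\T_k$ by \eqref{eq:kernel}, $\theta\in\T_k$ by \eqref{eq:theta}, and $\Delta\Gamma\in\T_k$ by \eqref{eq:main}. Multiplication by the homogeneous polynomial $\Delta$ adds exactly $2k$ to the value of $\nu_k$ on each homogeneous component of $\Gamma$. So $\Gamma\in\T_k$, and the solution has level $k$.

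For $k\geq3$ the polynomial $\kappa$ is a unit of $\T_k$, which proves (1). For $k=1,2$ it is a unit times $(z-p^2)(z-\sigma)$, so it divides $R$ exactly when $R(p^2)=R(\sigma)=0$. This proves (2).

For (3), by Proposition~\ref{prop:equation} it suffices to show that a solution of level 1 with $\eta=0$ is zero. Suppose $\Gamma\neq0$ and let $n=\nu_1(\Gamma)$. The constant term of \eqref{eq:main} gives $\xi=p^3\Gamma(0,0)$. So $\nu_1(\xi)$ and $\nu_1(W)$ are at least $n+3$, and by \eqref{eq:theta} so is $\nu_1(\theta)$. Since $\nu_1(\Delta\Gamma)=n+2$, this contradicts \eqref{eq:main}. Thus $\Gamma=0$, and then $\xi=0$ and $\theta=0$.
\end{proof}

\section{Continuing the generating function}\label{sec:continuation}

We now show that $\Sol$, and the two conditions in Lemma~\ref{lem:levels}(2), can be described by series in $p$ which have integer coefficients and converge on most of the unit disc.

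Fix a real number $r$ with $1/2<r<1$. The integer $k\geq3$ will be chosen in a moment.

\begin{defn}[$\B$, $\OO$, $\KK$]
The ring $\B$ consists of the series $X=\sum c_{nij}p^n\alpha^i\beta^j$, summed over $n\in\Z$ and $i,j\geq0$, with $c_{nij}\in\Z$ and
\[
\|X\|=\sum|c_{nij}|\,r^{n+k(i+j)}<\infty.
\]
Let $\OO=\B\cap\LL$, and let $\KK\subset\LL$ be the field of fractions of $\OO$.
\end{defn}

The norm is submultiplicative and $\B$ is complete. Because the coefficients are integers, $\B\subset\T_k$ and $r^{\nu_k(X)}\leq\|X\|$. So a series that converges in norm also converges for $\nu_k$, to the same limit. Every element of $\KK$ is meromorphic on $|p|<r$ and is a quotient of two elements of $\Z[[p]]$.

The ring $\B$ contains $1/p$ and $1/(1\pm p)$. Since $\kappa(0)=p^4$, we can choose $k$ so large that $\|1-p^{-4}\kappa(\alpha)\|<1$. Then $1/\kappa\in\B$ as well.

\begin{lem}\label{lem:basis}
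The space $\Sol$ has a finite basis consisting of solutions whose entries lie in $\B$.
\end{lem}
\begin{proof}
Call an $\LL$-linear operation on $\T_k$ \emph{bounded} if it lowers $\nu_k$ by at most a constant, maps $\B$ into $\B$, and multiplies norms by at most a constant. Examples are multiplication by an element of $\B$, the substitution $(\alpha,\beta)=(z,pz)$, and deleting the constant term of a series in $z$ and then dividing by $z$.

Multiplication by $\Delta$ has a bounded left inverse. Namely, multiply each homogeneous component by
\[
\frac1{\alpha\beta}\sum_{i,j\geq0}p^{i+j}\Big(\frac\alpha\beta\Big)^{i-j}
\]
and discard the terms with a negative power of $\alpha$ or $\beta$. This lowers $\nu_k$ by at most $2k$, and multiplies norms by at most $r^{-2k}(1-r)^{-2}$.

Let $(\Gamma,\theta,\xi,\eta)\in\Sol$ and $Y=(\Gamma,\theta)$. Putting $d=R/\kappa$ in \eqref{eq:theta} expresses $\theta$ in terms of $R$ and $\eta$ by bounded operations. Inserting this expression in \eqref{eq:main} and applying the left inverse gives an expression for $\Gamma$. Together these read
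\[
Y=\Phi Y+\xi Y'+\eta Y'',
\]
where the pairs $Y',Y''$ have entries in $\B$, and $Y',Y''$ and the linear map $\Phi$ do not depend on the solution. By the formulas for $W$ and $R$, the pair $\Phi Y$ is obtained by bounded operations from the four series
\[
\Gamma(p\alpha,p\beta),\qquad \partial_\beta\big(\Gamma(p\alpha,p\beta)\big),\qquad\theta(pz),\qquad\theta'(pz).
\]
Hence, on pairs having no terms of degree below $N$ in $\alpha,\beta,z$, the map $\Phi$ raises $\nu_k$ by at least $N-O(1)$ and multiplies norms by $O(Nr^N)$. Fix $N$ so that on such pairs it raises $\nu_k$ by at least $1$ and at least halves norms.

Let $\Pi$ delete the terms of degree below $N$, and put $Z=\Phi(Y-\Pi Y)+\xi Y'+\eta Y''$. Then $\Pi Y=\Pi\Phi\Pi Y+\Pi Z$, so
\[
\Pi Y=\sum_{n\geq0}(\Pi\Phi)^n\,\Pi Z.
\]
The operator applied to $Z$ here is $\LL$-linear, and by the norm estimate it preserves pairs with entries in $\B$. Both $Y-\Pi Y$ and $Z$ lie in the $\LL$-span of a fixed finite set of such pairs. Therefore $\Sol$ lies in the $\LL$-span of finitely many quadruples $X_1,\dots,X_h$ with entries in $\B$.

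By Lemma~\ref{lem:levels}(1), a combination $\sum y_iX_i$ lies in $\Sol$ exactly when it satisfies \eqref{eq:main}. Comparing coefficients turns this into a system of homogeneous linear equations in $y_1,\dots,y_h$ with coefficients in $\OO$. Its solution space in $\LL^h$ is spanned by vectors in $\KK^h$, and hence by vectors in $\OO^h$.
\end{proof}

\begin{lem}\label{lem:values}
For a solution with entries in $\B$, both $R(p^2)$ and $R(\sigma)$ lie in $\KK(\sigma)$.
\end{lem}
\begin{proof}
Let $z_0$ be $p^2$ or $\sigma$, and put $z_m=p^mz_0$. For $m\geq1$ let $V_m\subset\LL$ be the $\Q(p,\sigma)$-span of $\xi$, $\eta$, the derivatives of $\theta$ at $z_m$, and the partial derivatives of $\Gamma$ at $(z_m,z_{m+1})$. We include derivatives of every order, including zero. These values exist because the solution has level 3. By its definition, $R(z_0)\in V_1$.

We claim that $V_m\subset V_{m+1}$. The derivatives of $R$ at $z_m$ lie in $V_{m+1}$. Since $\kappa(z_m)\neq0$ and $z_m\neq0$, equations \eqref{eq:kernel} and \eqref{eq:theta} show that those of $d$ and $\theta$ do too. By \eqref{eq:main}, so do the derivatives of $\Delta\Gamma$ at $(z_m,z_{m+1})$. Expand $\Delta\Gamma$ at this point in powers of $\alpha-z_m$ and $\beta-p\alpha$. Division by $\beta-p\alpha$ shifts the coefficients. The factor $\alpha-p\beta$ is nonzero at the point, so its reciprocal is a power series over $\Q(p,\sigma)$. Thus the derivatives of $\Gamma$ lie in $V_{m+1}$, which proves the claim.

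It remains to show that $V_m\subset\KK(\sigma)$ for large $m$. The element $\sigma$ satisfies a monic quadratic equation over $\Z[p,1/p]$. So there is a constant $M$ such that $z_0^n=a_n+b_n\sigma$, with $a_n,b_n\in\Z[p,1/p]$ of norm at most $M^n$. Any derivative of $\theta(z)$, and any derivative of $\Gamma$ restricted to $(z,pz)$, has the form $\sum e_nz^n$ with $e_n\in\OO$ and $\|e_n\|=O(2^nr^{-kn})$. Its value at $z_m$ is
\[
\sum_ne_np^{mn}a_n+\sigma\sum_ne_np^{mn}b_n.
\]
Both sums converge in $\OO$ once $2Mr^{m-k}<1$.
\end{proof}

\begin{prop}\label{prop:continuation}
We have $F=A+B\sqrt{1-6x+x^2}$, where $A$ and $B$ are meromorphic on $|p|<1$ and each is a quotient of two elements of $\Z[[p]]$.
\end{prop}
\begin{proof}
In the basis of Lemma~\ref{lem:basis}, the conditions $R(p^2)=R(\sigma)=0$ are linear equations over $\KK(\sigma)$, by Lemma~\ref{lem:values}. By Lemma~\ref{lem:levels} they define the line of solutions of level 1. This line is therefore spanned by a solution with $\xi,\eta\in\KK(\sigma)$. Now \eqref{eq:ratio} gives $F\in\KK(\sigma)=\KK(\sqrt D)$, so $F$ has the stated form with $A,B\in\KK$.

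The polynomial $D$ changes sign between $0$ and $1/2$, so it has a zero of odd order there, and $\sqrt D$ is not meromorphic on $|p|<1/2$. It follows that $A$ and $B$ do not depend on $r$. Let $r\to1$.
\end{proof}

\section{Reducing modulo 2}\label{sec:parity}

In this section we show that $A$ and $B$ are not both rational functions of $p$. A bar denotes reduction modulo 2.

\begin{lem}\label{lem:split}
If $X\in\Z[[p]]$ lies in $\Q(p,\sqrt D)$, then $\overline X\in\FF(p)$.
\end{lem}
\begin{proof}
The field is generated over $\Q(p)$ by $y=(1+x-\sqrt{1-6x+x^2})/(4x)$. This series lies in $\Z[[x]]$ and satisfies $y=(1+2xy^2)/(1+x)$. Iterating this equation shows that, modulo any power of $2$, the series $y$ is congruent to an element of $\Z[x,1/(1+x)]$.

Write $2^mC_0X=C_1+C_2y$ with $C_i\in\Z[p]$, $m\geq0$ and $\overline{C_0}\neq0$. By the previous paragraph there are $C_3,C_4\in\Z[p]$ with $C_3(0)=1$ and $C_3y\equiv C_4$ modulo $2^{m+1}$. Then
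\[
2^mC_0C_3X\equiv C_1C_3+C_2C_4\pmod{2^{m+1}},
\]
so $\overline{C_0C_3X}$ is a polynomial.
\end{proof}

Both $4231$ and $4321$ are involutions, so $\perms$ is closed under inversion. Pairing each permutation with its inverse gives
\begin{equation}\label{eq:parity}
F(x)\equiv G(x)\pmod2.
\end{equation}
Draw an involution as points on a line, with an arc for each 2-cycle.

\begin{lem}\label{lem:arcs}
An involution lies in $\perms$ if and only if no two arcs are nested and no arc covers two fixed points.
\end{lem}
\begin{proof}
The two configurations give the patterns $4321$ and $4231$. Conversely, suppose $\pi$ has no nested arcs. Then the entries with $\pi_i>i$, those with $\pi_i=i$, and those with $\pi_i<i$ form three increasing subsequences, so $\pi$ avoids $4321$. The quantity $\pi_i-i$ decreases along a decreasing subsequence, so every $321$ pattern uses one entry of each kind, in the order listed. If positions $i<j<k<l$ carry a $4231$ pattern, then $j$ and $k$ are therefore fixed points, and the arc from $i$ to $\pi_i>k$ covers both.
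\end{proof}

Read such a diagram from left to right. Each point opens an arc, closes the oldest open arc, or is fixed. Give these steps the weights $x^2$, $1$ and $x$. Call a prefix \emph{clear} if no open arc covers a fixed point, and let $J(u)\in\Z[u][[x]]$ count clear prefixes, with $u$ marking open arcs. Then $G=J(0)$.

From a clear prefix with $m$ open arcs, the next clear prefix is reached in one of three ways. We open an arc; or we close an arc; or we place a fixed point and then close the $m$ arcs above it, opening any number of new arcs before each closing. Hence
\[
J(u)=1+x^2uJ(u)+\frac{J(u)-G}{u}+xJ\Big(\frac1{1-x^2u}\Big).
\]
Put $x=t/(1+t^2)$ and $q=t^2$, so that $x^2=q/(1+q)^2$. We use the substitution $U$ from Section~\ref{sec:equation} with $q$ in place of $p$, and write
\[
j(\alpha)=J\Big(\frac{(1+q)(1-\alpha)}{1-q\alpha}\Big)=\sum_{n\geq0}j_n\alpha^n\in\Z[\alpha][[t]].
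\]
By \eqref{eq:PQ} we have $u-1-x^2u^2=-(1-q)^2\alpha/(1-q\alpha)^2$, and the equation for $J$ becomes
\begin{multline}\label{eq:j}
(1-q)^2\alpha j(\alpha)+t(1-\alpha)(1-q\alpha)j(q\alpha)\\
=(1-q\alpha)^2G-(1+q)(1-\alpha)(1-q\alpha).
\end{multline}
The coefficients of $1,\alpha,\alpha^2$ show in turn that
\begin{equation}\label{eq:affine}
j_0,\ j_1,\ j_2\in\Z[t,1/t]+\Z[t,1/t]\,G.
\end{equation}
The remaining coefficients give
\begin{equation}\label{eq:rec}
tq^{n+1}j_{n+1}+\big((1-q)^2-tq^n(1+q)\big)j_n+tq^nj_{n-1}=0\qquad(n\geq2).
\end{equation}

\begin{lem}\label{lem:independent}
The series $\overline{j_1}$ and $\overline{j_2}$ are linearly independent over $\FF(t)$.
\end{lem}
\begin{proof}
If not, there is a nonzero $e\in\FF((t))$ such that $e\overline{j_1}$ and $e\overline{j_2}$ are polynomials. Equation \eqref{eq:rec} expresses $j_{n+1}$ in terms of $j_n$ and $j_{n-1}$ with coefficients in $\Z[1/t]$. So the $e\overline{j_n}$, $n\geq1$, are Laurent polynomials whose degrees are bounded above. Their orders at $t=0$ tend to infinity, because $j\in\Z[\alpha][[t]]$. Hence $\overline{j_n}=0$ for all large $n$, and running \eqref{eq:rec} backwards gives $\overline{j_1}=0$. But $J(u)=1+x+(2+u)x^2+O(x^3)$, so $j_1=-t^2+O(t^3)$, a contradiction.
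\end{proof}

\begin{prop}\label{prop:irrational}
The series $F$ does not lie in $\Q(p,\sqrt D)$.
\end{prop}
\begin{proof}
Otherwise $\overline F\in\FF(p)$ by Lemma~\ref{lem:split}. Modulo 2 the substitutions $x=p/(1+p)^2$ and $x=t/(1+t^2)$ coincide, so $\overline G\in\FF(t)$ by \eqref{eq:parity}. Then $\overline{j_1},\overline{j_2}\in\FF(t)$ by \eqref{eq:affine}, contrary to Lemma~\ref{lem:independent}.
\end{proof}

\section{Locating a natural boundary}\label{sec:boundary}

We use two classical facts about the Hankel determinants $H_n=\det(f_{i+j})_{0\leq i,j\leq n}$ of a sequence $(f_n)$.
\begin{itemize}
\item (Kronecker; see \cite{Salem}.) If $H_n=0$ for all large $n$, then $\sum f_np^n$ is a rational function.
\item (P\'olya \cite{Polya}.) Let $K\subset\C$ be compact with connected complement. If $\sum f_nw^{-n-1}$ extends holomorphically to $\C\setminus K$, then $\limsup|H_n|^{1/n^2}$ is at most the logarithmic capacity of $K$.
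\end{itemize}
We say that a meromorphic function on the unit disc has a \emph{natural boundary} if it cannot be continued meromorphically across any point of the unit circle.

\begin{lem}\label{lem:polya}
Let $f$ be meromorphic on $|p|<1$, and suppose its expansion at $0$ is a quotient of two elements of $\Z[[p]]$. Then $f\in\Q(p)$, or $f$ has a natural boundary.
\end{lem}
\begin{proof}
After multiplying by a power of $p$, we may assume that $f=\sum_{n\geq0}f_np^n$, and that $ef\in\Z[[p]]$ for some $e\in\Z[[p]]$ with $e(0)\neq0$. Form the square matrix whose rows list the coefficients of $p^0,\dots,p^{2n}$ in the series
\[
1,\ p,\ \dots,\ p^{n-1},\ f,\ pf,\ \dots,\ p^nf.
\]
Its determinant is $\pm H_n$. Multiplying each of these series by $e$ makes the entries integers, and multiplies the determinant by $e(0)^{2n+1}$. So $e(0)^{2n+1}H_n\in\Z$.

Suppose $f$ continues meromorphically to a small disc centred on the unit circle. The union of the two discs is simply connected, and by the Schwarz lemma its conformal radius at $0$ exceeds $1$. Choose a relatively compact simply connected subdomain $\Omega$ whose conformal radius at $0$ still exceeds $1$. Let $K$ be the image under $p\mapsto1/p$ of the complement of $\Omega$ in the sphere, together with the images of the finitely many poles of $f$ in $\Omega$. Finitely many points do not affect capacity, so the capacity of $K$ is the reciprocal of that conformal radius, and is less than $1$. By P\'olya's inequality the integers $e(0)^{2n+1}H_n$ tend to zero. So $f$ is rational by Kronecker's criterion, and it lies in $\Q(p)$ since its coefficients are rational.
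\end{proof}

\begin{thm}\label{thm:main}
The generating function of $\Av(4231,4321)$ has the form
\[
F=A+B\sqrt{1-6x+x^2},\qquad x=\frac p{(1+p)^2},
\]
where $A$ and $B$ are meromorphic on $|p|<1$ and at least one of them has a natural boundary. Consequently $F(x)$ is not D-finite, nor is it a quotient of two convergent D-finite series.
\end{thm}
\begin{proof}
The first statement follows from Proposition~\ref{prop:continuation}, Proposition~\ref{prop:irrational} and Lemma~\ref{lem:polya}.

Suppose that $F$ is D-finite, or a quotient as in the statement. Then, as a function of $p$, it can be continued meromorphically from a base point near $0$ along every path that avoids some finite set. Enlarge this set to contain $-1$ and the zeros of $D$, and take a point $\omega$ of the unit circle outside it. Since $D$ has a zero of odd order in the disc, there are two such paths to $\omega$ through the disc, with the same final segment, along which the square root takes opposite signs. So both of $A\pm B\sqrt{1-6x+x^2}$ continue meromorphically across $\omega$. Hence so do $A$ and $B$, a contradiction.
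\end{proof}

As a check on Section~\ref{sec:equation}, solving \eqref{eq:main} to low order gives
\begin{align*}
F&=1+p+p^3+2p^4+5p^5+16p^6+46p^7+\cdots\\
&=1+x+2x^2+6x^3+22x^4+90x^5+396x^6+1837x^7+\cdots,
\end{align*}
in agreement with the known counts (sequence A053617 of the OEIS).

\subsection{The involutions of the class}

For $G$, the recurrence \eqref{eq:rec} gives control up to the unit circle, and we can say more.

\begin{thm}\label{thm:inv}
The generating function $G(x)$ of the involutions avoiding $4231$ and $4321$ is not differentially algebraic. In particular it is not D-finite.
\end{thm}
\begin{proof}
For $n\geq2$ put
\[
M_n(w)=\frac{-tq^n}{(1-q)^2-tq^n(1+q)+tq^{n+1}w},\qquad
w_n=\lim_{N\to\infty}M_n\circ\dots\circ M_N(0).
\]
The limit exists in $\Z[[t]]$, and $w_n=M_n(w_{n+1})$. By \eqref{eq:rec}, the series $\varepsilon_n=j_n-w_nj_{n-1}$ satisfy $\varepsilon_n=qw_n\varepsilon_{n+1}$, so they all vanish. Thus $h=w_2$ equals $j_2/j_1$. It is not rational, by Lemma~\ref{lem:independent}, so \eqref{eq:affine} gives $\Q(t,h)=\Q(t,G)$. Differential algebraicity is preserved by field operations and by rational changes of variable. It therefore suffices to show that $h(t)$ is not differentially algebraic.

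On any disc $|t|\leq r<1$, for all large $n$ the map $M_n$ sends $|w|\leq1$ into itself with $|M_n'|\leq1/4$. For these $n$ the limit defining $w_n$ is uniform, so $w_n$ is holomorphic on $|t|<r$. Hence $h$ is meromorphic on $|t|<1$, and by Lemma~\ref{lem:polya} it has a natural boundary.

Next we show that $h$ is smooth up to an arc of this boundary. Choose $\delta>0$ so that $|1-q|^2>3.9$ and $|1+q|<0.1$ whenever $|t-i|<2\delta$. Put
\[
\Omega=\{t:|t-i|<\delta,\ |t|<1\},\qquad
\Omega_N=\{t:|t-i|<2\delta,\ |t|^{2N+3}<1.1\}.
\]
If $t\in\Omega_N$, $n\leq N$ and $|w|\leq1$, then the denominator of $M_n(w)$ has modulus greater than $2.6$. So $|M_n(w)|\leq1$ and $|M_n'(w)|\leq1/4$. The functions $h_N=M_2\circ\dots\circ M_N(0)$ are therefore holomorphic on $\Omega_N$, and $|h_N-h_{N-1}|\leq4^{2-N}$ there. Around each point of the closure of $\Omega$, the set $\Omega_N$ contains a disc whose radius is a fixed multiple of $1/N$. By Cauchy's estimate, the $m$th derivative of $h_N-h_{N-1}$ is $O(N^m4^{-N})$ on that closure. So $h$ is holomorphic on $\Omega$, and all its derivatives extend continuously to the closure.

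Suppose that $\Psi(t,h,h',\dots,h^{(m)})=0$ for a nonzero polynomial $\Psi$. Take $m$ minimal, and then take the degree of $\Psi$ in its last variable minimal. Let $S$ be the derivative of $\Psi$ with respect to that variable. By minimality, $S(t,h,\dots,h^{(m)})$ is not identically zero on $\Omega$. By the reflection principle, it is nonzero at some point $\omega$ of the arc $|t|=1$, $|t-i|<\delta$.

Differentiating the equation expresses $h^{(m+1)}$ as a polynomial in $t,h,\dots,h^{(m)}$ divided by $S$. So $(h,\dots,h^{(m)})$ solves a first order system which is holomorphic near its limiting data at $\omega$. This system has a holomorphic solution near $\omega$ with those initial data. By uniqueness for ordinary differential equations along the radius ending at $\omega$, that solution continues $h$ across $\omega$. This contradicts the natural boundary.
\end{proof}

\end{document}
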